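\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\sat{\mathfrak{sat}}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}

\title{Global stabilization and boundary blow-up for generalized Korteweg-de Vries equations with saturating distributed control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article studies the equation $y_t+y_x+y_{xxx}+b(y)y_x=0$ on a bounded interval, in closed loop with a saturated localized damping. Even without saturation, stabilization of large data was known only when $|b(r)|$ grows at most like $|r|^p$ with $p<4$. We prove global well-posedness and exponential stabilization in $H^3$, for data of any size, under the one-sided condition $\limsup_{|r|\to\infty}b(r)/r^4\le0$. Defocusing nonlinearities of arbitrary growth are allowed. The proof uses an energy with an inverse square weight, which cancels the energy injected by the boundary. The condition is sharp. For the critical equation, $b(r)=5r^4$, we construct solutions that blow up in finite time at the right endpoint, in a self-similar way. Their $L^2$ norm is strictly smaller than that of the soliton, which is impossible on the real line. Stabilization holds below $(3/5)^{1/4}\approx0.88$ times the norm of the soliton.
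\end{abstract}

\section{Introduction}

Actuators have a limited amplitude, so a feedback law designed without constraints has to be analyzed again once it is saturated. The finite dimensional theory is presented in \cite{TGGQ}. For infinite dimensional systems with a linear open loop, we refer to \cite{Sl,LS} and to the recent work \cite{Ma}. When the open loop is a nonlinear partial differential equation, a question comes before stability: large solutions have to exist for all time.

We consider the generalized Korteweg-de Vries (KdV) equation
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
y_t+y_x+y_{xxx}+b(y)y_x+\Phi(y)=0,& t>0,\ x\in(0,L),\\
y(t,0)=y(t,L)=y_x(t,L)=0,& t>0,\\
y(0,x)=y_0(x),& x\in(0,L),
\end{array}\right.
\end{equation}
where $b\in C^1(\R)$, $b(0)=0$, and $\Phi$ is a feedback law. The main example is $\Phi(y)=\sat(ay)$. Here $a\ge0$ is a localized gain and $\sat$ is one of the two maps
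\[
\sat_{\rm loc}(z)(x)=\max\{-u_0,\min\{z(x),u_0\}\},\qquad
\sat_2(z)=z\min\{1,u_0/\|z\|_{L^2(0,L)}\},
\]
with a saturation level $u_0>0$.

For $b(r)=r$, the linear damping $ay$ stabilizes \eqref{sys} in $L^2$ \cite{PVZ,Pa}, and so does a weaker damping of $H^{-1}$ type \cite{MMP}. Marx, Cerpa, Prieur and Andrieu \cite{MCPA} proved stabilization in $L^2$ for $\sat(ay)$; see \cite{PCP} for networks. For general $b$ and linear damping, Rosier and Zhang \cite{RZ} obtained global well-posedness and stabilization, including decay in $H^3$, when $b$ has growth of order $p<4$. In the critical case $p=4$, Linares and Pazoto \cite{LP} proved the decay of weak solutions with small data; see \cite{LL} for regular solutions. The first open question of \cite{MCPA} is whether the equations of \cite{RZ,LP} can be stabilized in $H^3$ by a saturated localized damping. The second is whether the $H^{-1}$ damping can be saturated.

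On the real line, the conservation of energy gives global $H^1$ solutions for every defocusing power \cite{Ka,KPV}. For $b(r)=5r^4$, solutions are global when their $L^2$ norm is smaller than that of the soliton
\[
Q(x)=3^{1/4}\cosh^{-1/2}(2x),\qquad \|Q\|_{L^2(\R)}^2=\sqrt3\,\pi/2,
\]
see \cite{We,KPV}, and blow-up occurs above this value \cite{Me,MMR,MP}. This theory does not carry over to \eqref{sys}. Indeed, for $\Phi=0$ and with $F$ defined in \eqref{fFG},
\begin{equation}\label{flux}
\frac{d}{dt}\int_0^L\Big(\frac12y_x^2-F(y)\Big)dx=\frac12y_{xx}(t,L)^2-\frac12y_{xx}(t,0)^2 ,
\end{equation}
so the right endpoint injects energy. This term is absent on the right half-line, where large data have been treated (see e.g.\ \cite{La}). To our knowledge, when $p\ge4$, neither global regularity for large data nor blow-up was known for \eqref{sys}, whatever the sign of $b$, even with $\Phi=0$.

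We show that the sign decides. Our first main result is the global well-posedness of \eqref{sys} when $\limsup b(r)/r^4\le0$, with no lower bound on $b$ (Theorem \ref{thm-wp}). The key observation is that adding $\int_0^Ly^2(L-x)^{-2}dx$ to the energy cancels the bad term of \eqref{flux} exactly. Our second main result is the stabilization in $H^3$ of the same equations by saturated dampings (Theorem \ref{thm-stab}). It answers both questions of \cite{MCPA} for the whole class of \cite{RZ} and beyond. Both theorems cover the critical equation below an explicit threshold. Our third main result shows that a threshold is needed, and that it is not the one of the real line: the energy injected at $x=L$ produces blow-up strictly below the norm of $Q$ (Theorem \ref{thm-bu}).

Section \ref{sec-main} contains the statements. Sections \ref{sec-wp}, \ref{sec-stab} and \ref{sec-bu} prove the well-posedness, the stability and the blow-up, respectively. Section \ref{sec-conc} lists what remains open.

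\medskip
\textbf{Notation:} $\|\cdot\|$ and $(\cdot,\cdot)$ are the $L^2$ norm and scalar product on the interval where the functions are defined. We set $\mathcal B(T)=C([0,T];L^2(0,L))\cap L^2(0,T;H_0^1(0,L))$ and
\begin{equation}\label{fFG}
f(r)=r+\int_0^rb(\sigma)d\sigma,\qquad F(r)=\int_0^rf(\sigma)d\sigma,\qquad G(r)=\int_0^r\sigma f'(\sigma)d\sigma .
\end{equation}
The operator $A=-\partial_x^3$ has the domain $D(A)=\{y\in H^3(0,L):y(0)=y(L)=y'(L)=0\}$. A \emph{solution} to \eqref{sys} on $[0,T]$ is a bounded function $y\in\mathcal B(T)$ that is a mild solution of $y_t=Ay-f(y)_x-\Phi(y)$, $y(0)=y_0$.

\section{Main results}\label{sec-main}

We use the following properties of the feedback law $\Phi:L^2(0,L)\to L^2(0,L)$.
\begin{itemize}
\item[(F1)] $\Phi$ is Lipschitz with constant $\ell$, $\Phi(0)=0$, and $(\Phi(y),y)\ge0$ for all $y$.
\item[(F2)] There is a nonempty open interval $\omega\subset(0,L)$ such that $(\Phi(y),y)=0$ implies $\Phi(y)=0$ and $y=0$ on $\omega$.
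\item[(F3)] There is a bounded linear operator $B$ on $L^2(0,L)$ such that $\Phi(y)=By$ whenever $\|y\|_{L^\infty}$ is small enough.
\end{itemize}
Both saturations are projections on closed convex sets, hence are Lipschitz. Thus (F1)--(F3) hold for $\sat(ay)$ if $a\in L^\infty(0,L)$, $a\ge0$ and $a>0$ on $\omega$. They also hold for the saturated $H^{-1}$ damping $\sat(By)$, where $By$ is the solution $v\in H^1_0(\omega)$ of $-v''=y$, extended by zero. Indeed, $(\sat_{\rm loc}(v),y)=\|(\sat_{\rm loc}(v))'\|^2$, and $(\sat_2(v),y)$ is a positive multiple of $\|v'\|^2$. Property (F1) alone allows $\Phi=0$.

Throughout the article we assume that $\kappa_b<\infty$, where
\[
\kappa_b:=\max\Big\{0,\ \limsup_{|r|\to\infty}\frac{b(r)}{r^4}\Big\},\qquad
R_b:=\Big(\frac{9\pi^2}{4\kappa_b}\Big)^{1/4}\in(0,+\infty].
\]
We have $R_b=+\infty$ if $b$ has growth of order $p<4$, and also if $b$ is bounded from above, for instance if $b(r)=-r^{2k}$ with any $k\ge1$. For $b(r)=5r^4$ we have $R_b=(3/5)^{1/4}\|Q\|$.

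\begin{theorem}[Well-posedness]\label{thm-wp}
Assume \textup{(F1)}. For every $y_0\in H^1_0(0,L)$ with $\|y_0\|<R_b$, system \eqref{sys} has a unique global solution, and
\[
y\in L^\infty(0,\infty;H^1_0(0,L))\cap C((0,\infty);D(A))\cap C^1((0,\infty);L^2(0,L)).
\]
If $y_0\in D(A)$, this regularity holds up to $t=0$.
\end{theorem}

\begin{theorem}[Global asymptotic stability in $H^3$]\label{thm-stab}
Assume \textup{(F1)--(F3)}. The linear semigroup generated by $A-\partial_x-B$ has a growth bound $-\mu_0<0$. Let $0<\mu<\mu_0$, $\tau>0$ and $0<R<R_b$.
\begin{itemize}
\item[(i)] There is $C>0$ such that, for all $y_0\in H^1_0(0,L)$ with $\|y_0\|\le R$,
\[
\|y(t)\|_{H^3}\le C\|y_0\|e^{-\mu t},\qquad\forall t\ge\tau .
\]
\item[(ii)] For every $N>0$ there is $C>0$ such that, for all $y_0\in D(A)$ with $\|y_0\|\le R$ and $\|y_0'\|\le N$,
\[
\|y(t)\|_{H^3}\le C\|y_0\|_{H^3}e^{-\mu t},\qquad\forall t\ge0 .
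\]
\item[(iii)] If $b(r)\le c_1-c_2|r|^q$ for some $c_1,c_2,q>0$, there is $C>0$ such that, for all $y_0\in H^1_0(0,L)$,
\[
\|y(t)\|_{H^3}\le C\min\{1,\|y_0\|\}e^{-\mu t},\qquad\forall t\ge\tau .
\]
\end{itemize}
\end{theorem}

In the examples above, $\mu_0$ depends neither on $b$ nor on the saturation level. For $b(r)=r$, the $L^2$ solutions of \cite{MCPA} are unique and lie in $H^1_0$ at almost every time, so (i) applies to them too.

\begin{theorem}[Blow-up below the soliton norm]\label{thm-bu}
There is a function $U\in L^2(0,\infty)$ with
\begin{equation}\label{massU}
\tfrac45\|Q\|^2<\|U\|^2<\|Q\|^2
\end{equation}
and the following property. Let $L>0$, $b(r)=5r^4$, and let $\Phi$ satisfy \textup{(F1)}. For every sufficiently small $T>0$ there is $y_0\in D(A)\cap C^\infty([0,L])$, with $\|y_0\|^2\le\|U\|^2+T^{1/3}$, whose solution exists on $[0,T)$ and satisfies
\begin{equation}\label{prof}
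\int_0^{L/\lambda}e^{-s}\big|\lambda^{1/2}y(t,L-\lambda s)-U(s)\big|^2ds\le C\lambda^2,\qquad\lambda=(T-t)^{1/3}.
\end{equation}
In particular, $\|y(t)\|_{L^\infty}\ge c(T-t)^{-1/6}$ and $\|y_x(t)\|\ge c(T-t)^{-1/3}$ as $t\to T$, with $c>0$.
\end{theorem}

Multiplying $y$ by a constant preserves (F1), so blow-up occurs for $b(r)=\kappa r^4$ with any $\kappa>0$. Hence the condition $\kappa_b=0$ for large data cannot be replaced by any positive bound on $\kappa_b$.

\section{Well-posedness}\label{sec-wp}

\subsection{Linear system and bounded nonlinearities}

For $y\in D(A)$ and a smooth weight $\psi$, integrations by parts give Kato's identity \cite{Ka}
\begin{equation}\label{kato}
2\int_0^L\psi y\,\big(y_{xxx}+f(y)_x\big)=\psi(0)y_x(0)^2+\int_0^L\big(3\psi'y_x^2-\psi'''y^2-2\psi'G(y)\big).
\end{equation}
We recall some linear facts (see \cite{Ro} and \cite[Chapter 4]{CH}). The operator $A$ generates a semigroup of contractions. If $g\in L^1(0,T;L^2)$, every mild solution of $z_t=Az+g$ belongs to $\mathcal B(T)$ and satisfies, in the sense of distributions,
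\begin{equation}\label{lin}
\frac d{dt}\int_0^L(1+x)z^2+3\|z_x\|^2\le2\int_0^L(1+x)zg .
\end{equation}
If $z(0)\in D(A)$ and $g\in H^1(0,T;L^2)$, then $z\in C([0,T];D(A))\cap C^1([0,T];L^2)$.

We call $y$ \emph{regular} on a time interval $J$ if $y\in C(J;D(A))\cap C^1(J;L^2)$ and $y_t\in L^2_{\rm loc}(J;H^1_0)$. The next lemma uses time increments, so the saturation is never differentiated.

\begin{lemma}\label{lem-bdd}
Assume \textup{(F1)}. Suppose that $b$ is only Lipschitz, and that $|f'|\le M$. For every $y_0\in L^2(0,L)$, \eqref{sys} has a unique mild solution that belongs to $\mathcal B(T)$ for all $T$. The map $y_0\mapsto y$ is Lipschitz from $L^2$ to $\mathcal B(T)$. The solution is regular on $(0,\infty)$, and on $[0,\infty)$ if $y_0\in D(A)$. For $0<t\le1$, with $C=C(M,\ell,L)$,
\begin{equation}\label{smooth}
\|y(t)\|_{H^3}\le Ct^{-3/2}\|y_0\|,\qquad\text{and}\qquad\|y(t)\|_{H^3}\le C\|y_0\|_{H^3}\ \text{ if }y_0\in D(A).
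\end{equation}
\end{lemma}

\begin{proof}
Let $z=y-\tilde y$ be the difference of two solutions. We apply \eqref{lin}, integrate the term $(f(y)-f(\tilde y))_x$ by parts, and use $|f(y)-f(\tilde y)|\le M|z|$. This gives
\begin{equation}\label{diff}
\frac d{dt}\int_0^L(1+x)z^2+\|z_x\|^2\le C\|z\|^2 ,
\end{equation}
hence the uniqueness and the Lipschitz dependence.

Set $\mathcal N(y)=y_{xxx}+f(y)_x+\Phi(y)$ on $D(A)$. The same computation shows that $\mathcal N+cI$ is monotone in $L^2((1+x)dx)$ for some $c=c(M,\ell,L)$. The multiplier $(1+x)z$ also shows that $(\lambda-A)^{-1}$ has norm $O(\lambda^{-1/2})$ from $L^2$ to $H^1_0$. For large $\lambda$ and any $g\in L^2$, the map
\[
y\mapsto(\lambda-A)^{-1}\big(g-f(y)_x-\Phi(y)\big)
\]
therefore preserves a ball of $H^1_0$. It is continuous and compact, so it has a fixed point by Schauder's theorem. Thus $\mathcal N+cI$ is maximal monotone. By the K\=omura--Kato theorem \cite[Chapter III]{Br}, each $y_0\in D(A)$ gives a locally Lipschitz solution of $y_t+\mathcal N(y)=0$, with $\|y_t(t)\|\le Ce^{ct}\|\mathcal N(y_0)\|$. The equation and interpolation yield
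\begin{equation}\label{ell}
\|y\|_{H^3}\le C(\|y_t\|+\|y\|).
\end{equation}
Existence for $y_0\in L^2$ follows by density.

Now let $z=y(\cdot+\eta)-y$ with $0<\eta\le1$. We multiply \eqref{diff} by $t^3$ and use the interpolation inequality $\|z\|^2\le C\|z_x\|^{4/3}\|z\|_{H^{-2}}^{2/3}$. For $0<t<1$ we get
\[
\frac d{dt}\Big(t^3\int_0^L(1+x)z^2\Big)+t^3\|z_x\|^2\le Ct^2\|z\|^2\le t^3\|z_x\|^2+C\|z\|^2_{H^{-2}} .
\]
Since $\|y_t\|_{H^{-2}}\le C\|y_x\|$, it follows that $t^3\|z(t)\|^2\le C\eta^2\int_0^2\|y_x\|^2\le C\eta^2\|y_0\|^2$.

With \eqref{diff}, this shows that on $(0,\infty)$ the solution is locally Lipschitz in $L^2$ and $y_t\in L^2_{\rm loc}(H^1_0)$. Both facts hold up to $t=0$ if $y_0\in D(A)$. Hence $f(y)_x+\Phi(y)\in H^1_{\rm loc}(L^2)$. Moreover $y(t)\in D(A)$ whenever $y$ is differentiable at $t$. The linear theory now shows that $y$ is regular, and \eqref{smooth} follows from \eqref{ell}.
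\end{proof}

For general $b$, we call \emph{truncated system} the system \eqref{sys} with $b$ replaced by $b_n(r)=b(\max\{-n,\min\{r,n\}\})$. A solution to \eqref{sys} solves the truncated system for large $n$. It is therefore unique, and regular for $t>0$. By \eqref{kato} with $\psi=1$,
\begin{equation}\label{mass}
\frac d{dt}\|y\|^2=-y_x(t,0)^2-2(\Phi(y),y)\le0 .
\end{equation}
Conversely, a truncated solution solves \eqref{sys} as long as $|y|\le n$. Thus each $y_0\in D(A)$ has a maximal regular solution on some $[0,T_{\max})$, which is unbounded if $T_{\max}<\infty$. On compact subintervals it depends continuously on $y_0\in D(A)$, in the uniform norm, because truncated solutions converge in $L^2$ and stay bounded in $H^3$.

\subsection{Technical lemmas}

In the rest of this section, $s=L-x$. We begin with the sharp Gagliardo--Nirenberg inequality (see \cite{We} for $\nu=0$), which keeps its constant under exponential weights.

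\begin{lemma}\label{lem-gn}
If $J$ is a bounded interval, $y\in H^1_0(J)$ and $\nu\in\R$, then
\[
\int_Je^{\nu x}y^6\le\frac4{\pi^2}\|y\|^4\int_Je^{\nu x}y_x^2 .
\]
\end{lemma}

\begin{proof}
Let $g=e^{\nu x/2}y^2$ and $p=e^{\nu x/2}(2y_x+\nu y/2)$, so that $g_x=yp$. For $0<k<\pi/\|y\|^2$, choose $\theta:\bar J\to(0,\pi)$ with $\theta'=ky^2$. Integrating the cross term by parts, we obtain
\[
0\le\int_J(p-kyg\cot\theta)^2=\int_Jp^2-k^2\int_Jy^2g^2 .
\]
Since $\int_Jp^2=\int_Je^{\nu x}(4y_x^2-\frac34\nu^2y^2)$, it remains to let $k\to\pi/\|y\|^2$.
\end{proof}

The following identity produces the boundary term of \eqref{flux}, with the same coefficient.

\begin{lemma}[Inverse square multiplier]\label{lem-hardy}
Let $y\in D(A)$, $w=y/s^2$ and $\D=\int_0^Lsw_x^2$. Then
\begin{equation}\label{hardy}
2\int_0^Lw\,y_{xxx}=\frac12y_{xx}(L)^2+\frac{y_x(0)^2}{L^2}+6\D .
\end{equation}
Moreover, $\|w\|\le\frac43\|y_{xx}\|$ and $y^4/s^3\le4\|y\|^2\D$ on $(0,L)$.
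\end{lemma}

\begin{proof}
We use $s$ as the variable, and primes denote $\partial_s$. Taylor's formula gives $w(s)=\int_0^1(1-\theta)y''(\theta s)d\theta$. By Minkowski's inequality, $\|w\|\le\frac43\|y''\|$ and $y\mapsto w$ is continuous from $D(A)$ to $H^1$. We may thus assume that $y$ is smooth. Since $w$ vanishes at $s=L$,
\[
2\int_0^Lw\,y_{xxx}=-2\int_0^Lw\,(s^2w'''+6sw''+6w')\,ds=2w(0)^2+L^2w'(L)^2+6\int_0^Lsw'^2ds .
\]
This is \eqref{hardy}, because $w(0)=y''(0)/2$ and $w'(L)=y'(L)/L^2$. Finally,
\[
w(s)^2\le2\int_s^L\sigma^{-5/2}\,|\sigma^2w|\,|\sigma^{1/2}w'|\,d\sigma\le2s^{-5/2}\|y\|\D^{1/2},
\]
which gives the last inequality.
\end{proof}

From now on, $\kappa,K>0$ are such that $f'(r)\le\kappa r^4+K$ on $\R$. The truncated nonlinearities satisfy the same bound, and it implies
\begin{equation}\label{FG}
F(r)\le\frac\kappa{30}r^6+\frac K2r^2,\qquad G(r)\le\frac\kappa6r^6+\frac K2r^2 .
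\end{equation}
With $\varphi(x)=(2L+x)/(3L)\in[\frac23,1]$, we define on $H^1_0(0,L)$ the modified energy
\[
\E(y)=\int_0^L\varphi\Big(\frac12y_x^2-F(y)\Big)+\int_0^L\frac{y^2}{s^2}+K\|y\|^2 .
\]
It is of class $C^1$, thanks to Hardy's inequality $\|y/s\|\le2\|y_x\|$.

\begin{lemma}[Energy inequality]\label{lem-en}
Let $y$ be a regular solution to \eqref{sys}, or to a truncated system, on a time interval where
\begin{equation}\label{small}
\|y(t)\|\le R\qquad\text{and}\qquad\int_{L-\delta}^Ly(t)^2\le\frac9{4\kappa R^2}
\end{equation}
for some $\delta\in(0,L)$. Then, with $C=C(R,\delta,\kappa,K,\ell,L)$,
\begin{equation}\label{en}
\frac d{dt}\E(y)\le C(1+\|y_x\|^2)\|y_x\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=y_{xx}+f(y)$, so that $y_t=-h_x-\Phi(y)$, and let $\mathcal M=-\varphi h-\varphi'y_x+2w$. By \eqref{mass}, $\frac d{dt}\E\le(\mathcal M,y_t)$. At both endpoints $h=y_{xx}$. Integrations by parts and \eqref{hardy} give
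\begin{align*}
\int_0^L\varphi hh_x&=\frac12y_{xx}(L)^2-\frac13y_{xx}(0)^2-\frac{\varphi'}2\|h\|^2,\\
\int_0^Ly_xh_x&=-y_x(0)y_{xx}(0)-\|y_{xx}\|^2+\int_0^Lf'(y)y_x^2,\\
-2\int_0^Lwh_x&\le-\frac12y_{xx}(L)^2-6\D+4\int_0^L\frac{G(y)}{s^3}.
\end{align*}
In the last line we used $G(y)=O(s^4)$ near $x=L$. The traces at $x=L$ cancel, and
\begin{multline}\label{en2}
\frac d{dt}\E+\frac13y_{xx}(0)^2+\frac{\varphi'}2\|h\|^2+\varphi'\|y_{xx}\|^2+6\D\\
\le4\int_0^L\frac{G(y)}{s^3}+\varphi'\int_0^Lf'(y)y_x^2-\varphi'y_x(0)y_{xx}(0)-(\mathcal M,\Phi(y)).
\end{multline}
By \eqref{FG}, \eqref{small} and Lemmas \ref{lem-gn} and \ref{lem-hardy},
\begin{align*}
4\int_0^L\frac{G(y)}{s^3}&\le\frac{2\kappa}3\Big(4R^2\D\int_{L-\delta}^Ly^2+\delta^{-3}\int_0^Ly^6\Big)+2K\|y/s\|\|w\|\\
&\le6\D+C\|y_x\|^2+C\|y_x\|\|y_{xx}\| .
\end{align*}
Since $\|y\|_{L^\infty}^2\le\|y\|\|y_x\|$, we have $\int f'(y)y_x^2\le(\kappa R^2\|y_x\|^2+K)\|y_x\|^2$. Finally,
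\[
y_x(0)^2\le2\|y_x\|\|y_{xx}\|,\qquad|(\mathcal M,\Phi(y))|\le C\|y_x\|\big(\|h\|+\|y_x\|+\|y_{xx}\|\big).
\]
By Young's inequality, the factors $y_{xx}(0)$, $\|h\|$ and $\|y_{xx}\|$ are absorbed by the left-hand side of \eqref{en2}. This proves \eqref{en}.
\end{proof}

To apply this lemma, we have to prevent the mass from concentrating at $x=L$. Fix $R<R_b$. We choose $\kappa>\kappa_b$, and then $K$, so that
\[
\vartheta:=\frac{4\kappa R^4}{9\pi^2}<1 .
\]
The next proof combines a weighted mass, as in \cite{Ka,MM}, with a shrinking scale, as in parabolic monotonicity formulas \cite{St}. Its constants do not depend on the truncation.

\begin{lemma}[No concentration]\label{lem-nc}
Let $y$ solve a truncated system, with $y_0\in D(A)$ and $\|y_0\|\le R$. Then
\begin{equation}\label{ks}
\int_t^{t+1}\|y_x\|^2\le C(R),\qquad\forall t\ge0 .
\end{equation}
For all $\varepsilon,\tau>0$ there is $\delta=\delta(R,\varepsilon,\tau)>0$ such that $\int_{L-\delta}^Ly(t)^2\le\varepsilon$ for $t\ge\tau$. If $\|y_0'\|\le N$, the same holds for all $t\ge0$ with $\delta=\delta(R,\varepsilon,N)$.
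\end{lemma}

\begin{proof}
Let $\rho(t)\in(0,1]$ be of class $C^1$, and set $\psi=e^{-s/\rho}$ and $m=\int_0^L\psi y^2$. Lemma \ref{lem-gn} and \eqref{FG} give $2\int\psi G(y)\le3\vartheta\int\psi y_x^2+Km$. Hence, by \eqref{kato},
\begin{equation}\label{m}
m'+\frac{3(1-\vartheta)}\rho\int_0^L\psi y_x^2\le\frac{1+K}{\rho^3}m+\frac{\rho'}{\rho^2}\int_0^Ls\psi y^2+2\ell R^2 .
\end{equation}
The choice $\rho\equiv1$ gives \eqref{ks}.

Let $0<\sigma\le1$. Splitting the integral at $s=\sigma\rho$, as in \cite[Lemma 16]{CC}, we get
\[
m\le2\sigma^2\rho^2\int_0^L\psi y_x^2+\frac1{\sigma\rho}\int_0^Ls\psi y^2 .
\]
Fix $\sigma$ with $2(2+K)\sigma^2\le3(1-\vartheta)$, set $\Lambda=(2+K)/\sigma$, and take $\rho'=-\Lambda\rho^{-2}$. Then \eqref{m} implies $m'\le-\rho^{-3}m+2\ell R^2$. We integrate from $t_0$ to $t$, with $\rho(t)=\delta$. Provided that $\rho_0:=(\delta^3+3\Lambda(t-t_0))^{1/3}\le1$, we obtain
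\[
e^{-1}\int_{L-\delta}^Ly(t)^2\le\Big(\frac\delta{\rho_0}\Big)^{1/\Lambda}\int_0^Le^{-s/\rho_0}y(t_0)^2+2\ell R^2(t-t_0).
\]
For $t\ge\tau$, we first fix a small value of $t-t_0\in(0,\tau]$, and then take $\delta$ small. If $\|y_0'\|\le N$, the integral on the right is at most $N^2\rho_0^2$ when $t_0=0$. This covers an interval $0\le t\le\tau(R,\varepsilon,N)$, and the first case covers the later times.
\end{proof}

\subsection{Proof of Theorem \ref{thm-wp}}

Let $y$ be as in Lemma \ref{lem-nc}. By \eqref{FG} and Lemma \ref{lem-gn},
\[
\E(y)\ge\Big(\frac13-\frac{3\vartheta}{10}\Big)\|y_x\|^2\ge\frac1{30}\|y_x\|^2 .
\]
Moreover, $\E$ is bounded on bounded sets of $H^1_0$, uniformly in the truncation.

Let $0<\tau\le1$. By Lemmas \ref{lem-en} and \ref{lem-nc}, $\frac d{dt}\E\le C(1+\|y_x\|^2)\E$ on $[\tau/2,\infty)$. If $t\ge\tau$, \eqref{ks} provides $t_*\in[t-\tau/2,t]$ with $\|y_x(t_*)\|^2\le C/\tau$. Gr\"onwall's lemma on $[t_*,t]$ and \eqref{ks} then bound $\|y_x(t)\|$. If $\|y_0'\|\le N$, we can also start from $t_*=0$ for $t\le1$. Therefore
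\begin{equation}\label{H1}
\sup_{t\ge\tau}\|y_x(t)\|\le C(R,\tau),\qquad\sup_{t\ge0}\|y_x(t)\|\le C(R,N).
\end{equation}
By density and Lemma \ref{lem-bdd}, these bounds hold for all $y_0\in H^1_0$ with $\|y_0\|\le R$ and $\|y_0'\|\le N$.

The constants do not depend on $n$. For large $n$ we thus have $|y|\le n$ at all times, and $y$ is a global solution to \eqref{sys}. Uniqueness and regularity come from Lemma \ref{lem-bdd}. This proves Theorem \ref{thm-wp}. \qed

\begin{remark}
By \eqref{H1}, on $[\tau/2,\infty)$ the solution solves a truncated system whose level $n$ depends only on $R$ and $\tau$. Hence \eqref{smooth} and \eqref{mass} give
\begin{equation}\label{H3}
\|y(t)\|_{H^3}+\|y_t(t)\|\le C(R,\tau)\|y(t-\tau)\|,\qquad\forall t\ge\tau .
\end{equation}
In the same way, if $y_0\in D(A)$ and $\|y_0'\|\le N$,
\begin{equation}\label{H30}
\|y(t)\|_{H^3}\le C(R,N)\|y_0\|_{H^3},\qquad\forall t\in[0,1].
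\end{equation}
\end{remark}

\section{Global asymptotic stability}\label{sec-stab}

As in \cite{RZ,MCPA}, we first prove a semi-global result by contradiction. Estimate \eqref{H3} provides both the compactness and the regularity needed for the following unique continuation theorem.

\begin{theorem}[\cite{SS}]\label{thm-uc}
Let $v\in L^2(t_1,t_2;H^3(0,L))$ solve $v_t+v_{xxx}+q(t,x)v_x=0$, with $q$ bounded. If $v=0$ on $(t_1,t_2)\times\omega$, then $v=0$ on $(t_1,t_2)\times(0,L)$.
\end{theorem}

\begin{proposition}[Semi-global exponential stability]\label{prop-sg}
Assume \textup{(F1)--(F3)} and let $R<R_b$. There are $C,\nu>0$ such that $\|y(t)\|\le Ce^{-\nu t}\|y_0\|$ for all $t\ge0$ and all $y_0\in H^1_0(0,L)$ with $\|y_0\|\le R$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop-sg}}

By \eqref{mass}, it suffices to find $\theta<1$ such that $\|y(2)\|\le\theta\|y_0\|$ for all these data. Suppose that there is none. Then there are solutions $y^n$ with $\alpha_n:=\|y^n(0)\|\in(0,R]$, $\alpha_n\to\alpha$ and $\|y^n(2)\|/\alpha_n\to1$.

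By \eqref{H3}, $v^n=y^n/\alpha_n$ is bounded in $L^\infty(1,2;H^3)\cap W^{1,\infty}(1,2;L^2)$. A subsequence converges in $C([1,2];H^2)$ to some $v\in L^\infty(1,2;H^3)$, and $\|v(t)\|=1$ on $[1,2]$. By \eqref{mass},
\[
\alpha_n^{-2}\int_1^2(\Phi(y^n),y^n)\,dt\to0 .
\]

\textbf{Case 1:} $\alpha>0$. Then $(\Phi(\alpha v),\alpha v)=0$ on $[1,2]$. By (F2), $\Phi(\alpha v)=0$ and $v=0$ on $\omega$.

\textbf{Case 2:} $\alpha=0$. For large $n$, (F3) gives $\Phi(y^n)=\alpha_nBv^n$ on $[1,2]$, so $(Bv,v)=0$. Applying (F2) to a small multiple of $v(t)$, we get $Bv=0$ and $v=0$ on $\omega$.

In both cases $v_t+v_{xxx}+f'(\alpha v)v_x=0$. Theorem \ref{thm-uc} gives $v=0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm-stab}}

For $b=0$ and $\Phi=B$, property (F1) holds by scaling and density. Property (F2) holds for bounded functions, which is all that was used above. Thus Proposition \ref{prop-sg} applies to the linear system, and $\mu_0>0$.

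Let $\|y_0\|\le R$. By Proposition \ref{prop-sg} and \eqref{H3}, there is $T_R\ge1$ such that, for $t\ge T_R$, we have $\Phi(y)=By$ and
\[
\|b(y)y_x\|\le C\|y(t)\|_{H^3}^2\le Ce^{-2\nu t}\|y_0\| .
\]
Duhamel's formula for $A-\partial_x-B$ improves the rate $\nu$ to $\min\{2\nu,\mu\}$. After finitely many steps we reach the rate $\mu$. Items (i) and (ii) now follow from \eqref{H3} and \eqref{H30}.

Under the assumption of (iii), we have $R_b=+\infty$ and $G(r)\le Cr^2-c|r|^{q+2}$ with $c>0$. By \eqref{kato} and H\"older's inequality, $m=\int_0^L(1+x)y^2$ satisfies
\[
m'\le Cm-c'm^{1+q/2},\qquad c'>0 .
\]
Hence $\|y(\tau/2)\|\le R_\tau$, where $R_\tau$ does not depend on $y_0$. We obtain (iii) by applying (i) from the time $\tau/2$. \qed

\section{Blow-up}\label{sec-bu}

In this section $b(r)=5r^4$. We take $\kappa=5$ and $K=1$ in \eqref{FG}, and $s\in(0,\infty)$ denotes the rescaled distance to the right endpoint.

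\subsection{A self-similar solution on the half-line}

Similarity profiles of the critical equation on the whole line were studied by Bona and Weissler \cite{BW}, where, as far as we know, the reduction to a second order equation originates. The point here is that, for $U=v^2$, one Dirichlet condition on $v$ gives both boundary conditions on $U$.

\begin{proposition}\label{prop-U}
There is $U\in C^\infty([0,\infty))$ that satisfies \eqref{massU} and decays, with all its derivatives, faster than any exponential, such that $S(t,s)=(-t)^{-1/6}U((-t)^{-1/3}s)$ solves
\[
S_t=S_{sss}+(S^5)_s,\qquad S(t,0)=S_s(t,0)=0,\qquad t<0,\ s>0 .
\]
\end{proposition}

\begin{proof}
We minimize $\int_0^\infty(12v'^2+sv^2)$ over $v\in H^1_0(0,\infty)$ with $\int v^{10}=1$. Because of the weight $s$, minimizing sequences are compact in $L^{10}$, so a nonnegative minimizer exists. A multiple of it solves
\begin{equation}\label{ode}
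12v''=sv-5v^9,\qquad v(0)=0,\qquad v(+\infty)=0 .
\end{equation}
It is smooth. By uniqueness for this ordinary differential equation, $v>0$ on $(0,\infty)$ and $v'(0)>0$. For every $N$ we have $v''\ge N^2v$ near infinity, so $v=O(e^{-Ns})$. By \eqref{ode}, the same holds for the derivatives of $v$.

Let $U=v^2$. Then $U(0)=U'(0)=0$ and
\[
2UU''-U'^2+\tfrac53U^6-\tfrac s3U^2=\tfrac13v^3(12v''+5v^9-sv)=0 .
\]
We differentiate and divide by $2U$. This gives $U'''+(U^5)'=U/6+sU'/3$, which is the equation for $S$.

It remains to prove \eqref{massU}. Let $P=12v'^2+v^{10}$ and $H=P-sv^2$. By \eqref{ode}, $H'=-v^2$, and $H$ vanishes at infinity. Thus $0<H<P$ on $(0,\infty)$. Define $\theta(s)\in(0,\pi)$ by $\cot\theta=\sqrt{12}\,v'/v^5$. Then
\[
(\cot\theta)'=-\frac{H+4P}{\sqrt{12}\,v^6},\qquad\text{that is,}\qquad\theta'=\frac{U^2}{\sqrt{12}}\Big(4+\frac HP\Big).
\]
Clearly $\theta(0^+)=0$. Since $H>0$, we have $12v'^2>sv^2-v^{10}$, so $v'/v^5\to-\infty$ and $\theta(+\infty)=\pi$. Integrating, we get $4\|U\|^2<\sqrt{12}\,\pi<5\|U\|^2$. As $\sqrt{12}\,\pi=4\|Q\|^2$, this is \eqref{massU}.
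\end{proof}

We now show that this singularity survives the drift, the damping and the left boundary. We halve the scale at each step and select finitely many parameters by Brouwer's theorem, in the spirit of \cite{CMM}. No information on the spectrum of the linearized system is needed beyond compactness.

\subsection{Linearized system}

Let $I=[-1,-1/8]$. For $\nu=1,2$, set $|z|_\nu^2=\int_0^\infty e^{-\nu s}z^2ds$, and let $X$ be the Hilbert space with the norm $|\cdot|_1$. The rescaling $(\mathcal Rz)(s)=2^{-1/2}z(s/2)$ satisfies
\[
|\mathcal Rz|_1=|z|_2,\qquad\mathcal RS(-1/8)=S(-1)=U .
\]
We consider the equation $z_t=z_{sss}+(5S^4z)_s$ on $I$, with $z(t,0)=z_s(t,0)=0$ and $z(-1)=z_0\in X$. Its weak form is
\begin{equation}\label{weak}
\int_0^\infty z(t)\phi=\int_0^\infty z_0\phi-\int_{-1}^t\!\int_0^\infty z\,(\phi'''+5S^4\phi'),
\end{equation}
for all $t\in I$ and all $\phi\in C_c^\infty([0,\infty))$ with $\phi(0)=0$.

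\begin{lemma}\label{lem-lin}
\textup{(i)} Problem \eqref{weak} has a unique solution with $z$ bounded in $X$ and $z_s\in L^2(I;X)$. It belongs to $C(I;X)$, and the operator $\T:z_0\mapsto\mathcal Rz(-1/8)$ is compact on $X$.

\textup{(ii)} Let $z^n$ be functions such that $\sup_I|z^n|_1^2+\int_I|z^n_s|_1^2\le C$ and
\begin{equation}\label{almost}
|z^n(t')|_2^2\le|z^n(t)|_2^2+C(t'-t)\qquad\text{for }t\le t'\text{ in }I .
\end{equation}
Assume that $z^n(-1)\rightharpoonup z_0$ in $X$ and that, for each $t$ and $\phi$, $z^n$ satisfies \eqref{weak} up to an error tending to $0$. Then $\mathcal Rz^n(-1/8)\to\T z_0$ strongly in $X$.
\end{lemma}

\begin{proof}
In the unknown $g=e^{-s/2}z$, the operator $\partial_s^3$ becomes $(\partial_s+\frac12)^3$ on $L^2(0,\infty)$, with the domain $\{g\in H^3:g(0)=g'(0)=0\}$. Its adjoint is $(\frac12-\partial_s)^3$ with the domain $\{g\in H^3:g(0)=0\}$. Both are dissipative after subtracting $\frac18$, so the operator generates a semigroup. By density, mild solutions of $z_t=z_{sss}+k$ with $k\in L^2(I;X)$ satisfy
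\begin{equation}\label{wk}
\frac d{dt}|z|_\nu^2+3\nu|z_s|_\nu^2\le\nu^3|z|_\nu^2+2\int_0^\infty e^{-\nu s}kz,\qquad\nu=1,2 .
\end{equation}
Since $|(5S^4z)_s|_\nu\le C(|z|_\nu+|z_s|_\nu)$, a contraction argument on short time intervals gives a unique mild solution. It satisfies $\sup_I|z|_1^2+\int_I|z_s|_1^2\le C|z_0|_1^2$. The functions $e^{s/2}\phi$ form a core for the adjoint, so weak and mild solutions coincide \cite{Ba}. This proves (i), except for the compactness.

Let $z^n$ be as in (ii). Every weak-$*$ limit in $L^\infty(I;X)$ solves \eqref{weak}. Hence $z^n(t)\rightharpoonup z(t)$ in $X$ for each $t$, where $z$ is the solution from (i). Sets on which $|z|_1+|z_s|_1$ is bounded are relatively compact for $|\cdot|_2$. By Ehrling's lemma and dominated convergence, $\int_I|z^n-z|_2^2\,dt\to0$. We average \eqref{almost} over $t\in[t'-\eta,t']$, with $t'=-1/8$, and let $n\to\infty$ and then $\eta\to0$. This gives $\limsup|z^n(t')|_2\le|z(t')|_2$, so the weak convergence at $t'$ is strong for $|\cdot|_2$. This proves (ii).

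By \eqref{wk}, exact solutions with weakly convergent data satisfy the assumptions of (ii). Hence $\T$ is compact.
\end{proof}

\subsection{Technical lemmas}

\begin{lemma}[Continuation]\label{lem-cont}
There is $\varepsilon_1>0$ with the following property. Let $y$ be a regular solution to \eqref{sys} on a bounded interval $[t_0,t_1)$, with $\|y\|\le\|Q\|$. Assume that $\|y(t)-Y(t)\|\le\varepsilon_1$ on this interval, where $Y(t)$ is bounded in $H^1_0(0,L)$. Then $y(t)$ is bounded in $H^1_0(0,L)$.
\end{lemma}

\begin{proof}
We have $\int_{L-\delta}^Ly^2\le2\varepsilon_1^2+C\delta$. So \eqref{small} holds with $R=\|Q\|$ if $\varepsilon_1$ is a small absolute constant and $\delta$ is small. If also $64\varepsilon_1^4\le1$, Lemma \ref{lem-gn} gives
\[
\int_0^Ly^6\le32\int_0^LY^6+32\varepsilon_1^4\|y_x-Y_x\|^2\le\|y_x\|^2+C .
\]
Hence $\E(y)\ge\frac16\|y_x\|^2-C$. Moreover, \eqref{kato} with $\psi=1+x$ shows that $\|y_x\|^2$ is integrable on $[t_0,t_1)$. We conclude with \eqref{en} and Gr\"onwall's lemma.
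\end{proof}

Since $\T$ is compact, we can fix $\gamma\in(1,2)$ such that its spectrum does not meet the circle of radius $2^{-\gamma}$. Given $T>0$, let
\[
\lambda_k=2^{-k}T^{1/3},\qquad t_k=T-\lambda_k^3,\qquad u_k(t,s)=\lambda_k^{1/2}\,y(T+\lambda_k^3t,\,L-\lambda_ks)\quad(t\in I).
\]
We extend $u_k$ by zero for $s>L/\lambda_k$ and set $\zeta_k=u_k(-1)-U$. This change of variables preserves the $L^2$ norm, and $u_{k+1}(-1)=\mathcal Ru_k(-1/8)$. We also fix a smooth function $\chi$, equal to $1$ on $[0,L/3]$ and to $0$ on $[L/2,\infty)$, and set $S_\lambda(t,s)=\chi(\lambda s)S(t,s)$. On $I$, the difference $S_\lambda-S$ and its derivatives are $O(\lambda^N)$ in $L^2$ for every $N$.

\begin{lemma}[One step]\label{lem-step}
Let $\eta>0$. If $T$ is small enough, the following holds for all $k\ge0$. Let $y_0\in D(A)$ with $\|y_0\|^2\le\|U\|^2+\lambda_0$. If $T_{\max}>t_k$ and $|\zeta_k|_1\le3\lambda_k^\gamma$, then $T_{\max}>t_{k+1}$ and
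\begin{equation}\label{step}
\sup_I|u_k-S|_1\le C\lambda_k^\gamma,\qquad|\zeta_{k+1}-\T\zeta_k|_1\le\eta\lambda_k^\gamma ,
\end{equation}
where $C$ does not depend on $k$ or $T$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_k$ and $z=u_k-S_\lambda$. As long as the solution exists, $z$ satisfies $z=z_s=0$ at $s=0$, $z=0$ at $s=L/\lambda$, and, between these points,
\[
z_t=z_{sss}+\big((S_\lambda+z)^5-S_\lambda^5\big)_s+\lambda^2z_s+g,\qquad\|g\|\le C\lambda^2 .
\]
Here $g$ contains $\lambda^2\partial_sS_\lambda$, the cutoff errors, and the rescaled feedback, whose norm is at most $\lambda^3\ell\|y_0\|$.

We multiply by $2e^{-\nu s}z$ and integrate by parts. The boundary term at $s=L/\lambda$ has a good sign, as in \eqref{kato}. For $1\le j\le5$, the term $(S_\lambda^{5-j}z^j)_s$ contributes at most $C\int e^{-\nu s}|z|^{j+1}$. Therefore
\[
\frac d{dt}|z|_\nu^2+3|z_s|_\nu^2\le C\int e^{-\nu s}(z^2+z^6)+C\lambda^4 .
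\]
By Lemma \ref{lem-gn}, $\int e^{-\nu s}z^6\le\|z\|^4|z_s|_\nu^2$. After decreasing $\varepsilon_1$, we get, as long as $\|z\|\le\varepsilon_1$,
\begin{equation}\label{zz}
\frac d{dt}|z|_\nu^2+|z_s|_\nu^2\le C|z|_\nu^2+C\lambda^4,\qquad\nu=1,2 .
\end{equation}
The unweighted norm is controlled by \eqref{mass}:
\begin{equation}\label{zL2}
\|z\|^2=\|u_k\|^2-\|S_\lambda\|^2-2(S_\lambda,z)\le\lambda_0+C\lambda^2+C|z|_1 .
\end{equation}
For small $T$ we have $|z(-1)|_1\le4\lambda^\gamma$. A continuity argument based on \eqref{zz} and \eqref{zL2} shows that $\|z\|\le\varepsilon_1/2$ and
\begin{equation}\label{zb}
\sup_t|z|_1^2+\int|z_s|_1^2\,dt\le C\lambda^{2\gamma}
\end{equation}
on the part of $I$ where the solution exists. Lemma \ref{lem-cont}, with $Y$ equal to $S_\lambda$ in the original variables, gives $T_{\max}>t_{k+1}$. The first estimate of \eqref{step} follows.

Suppose that the second estimate fails for a sequence of solutions and indices $k$, with $T\to0$. Then $\lambda\to0$. The functions $z^n=\lambda^{-\gamma}z$ satisfy the bounds of Lemma \ref{lem-lin}(ii), by \eqref{zb} and \eqref{zz}. Along a subsequence, $z^n(-1)\rightharpoonup z_0$. For a fixed test function, $S_\lambda=S$ on its support when $n$ is large. The error in \eqref{weak} is thus at most
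\[
o(1)+C\lambda^{2-\gamma}+C\lambda^{-\gamma}\int_I\!\int e^{-s}(z^2+z^6)\le o(1)+C\lambda^{2-\gamma}+C\lambda^\gamma .
\]
Lemma \ref{lem-lin}(ii) gives $\lambda^{-\gamma}\zeta_{k+1}\to\T z_0$. Since $\T$ is compact, we also have $\lambda^{-\gamma}\T\zeta_k\to\T z_0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-bu}}

Let $P_+$ and $P_-$ be the spectral projections of $\T$ outside and inside the circle of radius $2^{-\gamma}$. The space $X_+=P_+X$ has finite dimension, and $\T$ is invertible on it. There is $q<1$ such that, in operator norm,
\begin{equation}\label{dich}
\|\T^jP_-\|\le Cq^j2^{-\gamma j},\qquad\|\T^{-j}P_+\|\le Cq^j2^{\gamma j},\qquad j\ge0 .
\end{equation}
By density, there is a subspace $Z\subset C_c^\infty(0,\infty)$ that $P_+$ maps bijectively onto $X_+$. We fix a small $\eta$, and then a small $T$. The constants $C$ below depend on neither.

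For $\xi$ in the ball $\mathcal K=\{\xi\in Z:|\xi|_1\le\lambda_0^\gamma\}$, set
\[
y_0(x)=\lambda_0^{-1/2}\big(S_{\lambda_0}(-1)+\xi\big)\Big(\frac{L-x}{\lambda_0}\Big).
\]
Since $Z$ has finite dimension and $\gamma>1$, for small $T$ this function is smooth, belongs to $D(A)$ and satisfies $\|y_0\|^2\le\|U\|^2+\lambda_0$. We have $\zeta_0=\xi+d$, where $d=S_{\lambda_0}(-1)-U$ and $|d|_1\le\eta\lambda_0^\gamma$.

Let $\beta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
r_k(\xi)=\Big(\prod_{j=0}^k\beta\big(\lambda_j^{-\gamma}|\zeta_j|_1\big)\Big)(\zeta_{k+1}-\T\zeta_k),
\]
with $r_k=0$ as soon as one factor vanishes. By Lemma \ref{lem-step}, $r_k$ is well defined on $\mathcal K$ and $|r_k|_1\le\eta\lambda_k^\gamma$. By continuous dependence on the data, $r_k$ is continuous at the points where $|\zeta_j|_1<3\lambda_j^\gamma$ for all $j\le k$. At any other point, consider the first index $j$ for which this inequality fails. Then $\zeta_j$ is continuous at that point, so $r_k$ vanishes nearby. Thus $r_k$ is continuous on $\mathcal K$.

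Define $\Gamma(\xi)\in Z$ by
\[
P_+\big(\Gamma(\xi)+d\big)=-\sum_{j\ge0}\T^{-j-1}P_+r_j(\xi).
\]
By \eqref{dich}, $\Gamma$ is continuous and $|\Gamma(\xi)|_1\le C\eta\lambda_0^\gamma$. If $C\eta\le1$, Brouwer's theorem gives a fixed point $\xi\in\mathcal K$, and then $|\zeta_0|_1\le C\eta\lambda_0^\gamma$. For this $\xi$, the sequence defined by $\tilde\zeta_0=\zeta_0$ and $\tilde\zeta_{k+1}=\T\tilde\zeta_k+r_k$ is
\[
\tilde\zeta_k=\T^kP_-\zeta_0+\sum_{j<k}\T^{k-1-j}P_-r_j-\sum_{j\ge k}\T^{k-1-j}P_+r_j .
\]
Hence $|\tilde\zeta_k|_1\le C\eta\lambda_k^\gamma\le\lambda_k^\gamma$, if $\eta$ is small enough.

If $\zeta_j=\tilde\zeta_j$ for all $j\le k$, then all the factors $\beta$ in $r_k$ are equal to $1$, and so $\zeta_{k+1}=\tilde\zeta_{k+1}$. By induction, Lemma \ref{lem-step} applies for every $k$, and the solution exists on $[0,T)$.

For $t\in[t_k,t_{k+1}]$ we have $\lambda=(T-t)^{1/3}\in[\lambda_k/2,\lambda_k]$. By a change of variables, the left-hand side of \eqref{prof} is at most $\sup_I|u_k-S|_1^2\le C\lambda^{2\gamma}$. This proves \eqref{prof}, and hence $\|y(t)\|_{L^\infty}\ge c\lambda^{-1/2}$ for small $\lambda$. The bound on $\|y_x(t)\|$ follows from $\|y\|_{L^\infty}^2\le\|y\|\|y_x\|$. \qed

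\section{Conclusion}\label{sec-conc}

When $\limsup b(r)/r^4\le0$, a saturated localized damping stabilizes the generalized KdV equation in $H^3$ for data of any size. Every decay rate below that of the unsaturated linear system is achieved. For the focusing critical equation, no damping satisfying (F1) prevents blow-up, and the threshold is strictly smaller than on the real line. The following questions are not settled here.

1. For $b(r)=5r^4$, the largest $L^2$ radius below which all solutions are global lies between $(3/5)^{1/4}\|Q\|$ and $\|U\|$. Is it equal to $\|U\|$?

2. Is the blow-up of Theorem \ref{thm-bu} stable for an open set of initial conditions? Does a similar blow-up at the boundary occur for focusing powers $p>4$?

3. The constant in Theorem \ref{thm-stab}(i) involves only the $L^2$ norm of the data. For defocusing powers $p>4$, does a datum in $L^2(0,L)$ determine a unique solution?

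\end{document}
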